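\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\freeprod}{\mathop{\mbox{\Large$\ast$}}}
\newcommand{\bg}{\overline{G}}
\newcommand{\bgam}{\overline{\Gamma}}
\newcommand{\ba}{\overline{A}}
\newcommand{\br}{\overline{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fS}{\mathcal{S}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{$L^2$-Betti numbers of Dehn fillings via local indicability}
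\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrosyan and Sun proved that suitable deep Dehn fillings preserve the $L^2$-Betti numbers of a virtually sparse special group that is hyperbolic relative to virtually abelian subgroups. We give a short proof of their theorem in its general form. All the fillings in question map onto a single virtually special group, and the kernels are free products of free abelian groups. The fillings therefore have locally indicable subgroups of one common index, over which von Neumann ranks are integers. As an application, we remove an equivariance hypothesis from their result on fillings of hyperbolic manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A compact $d$-manifold bounded by tori can be closed up by attaching a copy of $D^2\times (S^1)^{d-2}$ to each boundary component. This operation is called \emph{Dehn filling}. Thurston \cite{Thu82} showed that most fillings of a cusped hyperbolic $3$-manifold are again hyperbolic. Osin \cite{Osi07} and Groves--Manning \cite{GM08} proved a counterpart for relatively hyperbolic groups. It has become a standard tool, notably in the work of Agol \cite{Ago13} on special cube complexes.

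In the group-theoretic setting one starts with a group $G$, subgroups $H_1,\dots,H_n$ and normal subgroups $N_i\lhd H_i$. The corresponding Dehn filling is
\[\bg:=G/\nc{N_1\cup\dots\cup N_n}_G,\]
where $\nc{\cdot}_G$ denotes normal closure in $G$. A statement holds for \emph{sufficiently deep} $N_i$ if there are finite sets $\F_i\subset H_i\smallsetminus\{1\}$ such that it holds whenever $N_i\cap\F_i=\emptyset$ for all $i$.

\subsection*{$L^2$-Betti numbers of Dehn fillings}
The purpose of this paper is to give a short proof of the following theorem of Petrosyan and Sun \cite[Theorem 1.1]{PS24b}. Here \emph{compact cubical} groups are the fundamental groups of compact non-positively curved cube complexes.

\begin{theorem}[see Theorem \ref{thm. general}]\label{thm. intro}
Suppose that $G$ is virtually compact cubical and hyperbolic relative to a virtually abelian subgroup $H$. Then $H$ has a torsion-free normal subgroup $K$ of finite index such that
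\[b^{(2)}_\ast(G/\nc{N}_G)=b^{(2)}_\ast(G)\]
for all sufficiently deep $N\lhd H$ with $N\leqslant K$ and $K/N$ torsion-free.
\end{theorem}

Their general statement \cite[Theorem 6.9]{PS24b} allows several peripheral subgroups, covers virtually sparse special groups, and lets $K$ be replaced by smaller finite-index subgroups. Theorem \ref{thm. general} includes all of this.

\subsection*{Applications}
The proof also gives the following. For arithmetic $Y$ and $\pi_1(Y)$-equivariant fillings, the formula is \cite[Theorem 7.11]{PS24b}. No equivariance is required here.

\begin{corollary}[Corollary \ref{cor. manifolds}]
Let $Y$ be a cusped arithmetic hyperbolic manifold of dimension at least three. Then $Y$ has a finite cover $W$ with torus cusps such that $\pi_1(\overline W)$ is locally indicable for every Dehn filling $\overline W$ of $W$, and
\[b^{(2)}_\ast(\pi_1(\overline W))=[\pi_1(Y):\pi_1(W)]\cdot b^{(2)}_\ast(\pi_1(Y))\]
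for every sufficiently deep one.
\end{corollary}

\subsection*{The approach}
The overall strategy is that of \cite{PS24b}: L\"uck approximation shows that two numbers are close, and the Atiyah Conjecture then forces them to be equal. The difficulty is to find a denominator that works for all fillings at once.

Petrosyan and Sun treat the fillings one at a time. When $K/N\cong\Z$, they combine the virtual specialness of $\bg$ with Schreve's theorem \cite{Sch14} and a uniform bound on the finite subgroups of $\bg$. Quotients $K/N$ of higher rank require a second round of filling and approximation. The general case requires comparing the fillings of $G$ with those of a finite-index subgroup, and embedding that subgroup in a compact cubical group.

We use instead one filling that does not depend on $N$, namely $Q=G/\nc{K}_G$. For suitable $K$, the group $Q$ is virtually special and $\nc{K}_G$ is a free product of conjugates of $K$. Every $N\lhd H$ contained in $K$ then gives an extension
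\[1\longrightarrow \freeprod_{t\in T} K/N\longrightarrow \bg\longrightarrow Q\longrightarrow 1.\]
Fix a locally indicable subgroup of finite index in $Q$. If $K/N$ is torsion-free, then its preimage in $\bg$ is locally indicable too, and so has integral von Neumann ranks \cite{JL20}. The index of this preimage is the required denominator, and none of the steps in the previous paragraph is needed. The same extension lets us compare the homology of $G$ and $\bg$ in all degrees at once, without constructing a classifying space for $\bg$.

Several of these ideas have precedents. The description of a relatively hyperbolic group as an extension with kernel a free product of parabolic subgroups comes from \cite{DGO17}. It was applied to the Farrell--Jones Conjecture in \cite{ACG18} and to the Baum--Connes Conjecture in \cite{NP25}. Petrosyan and Sun lift virtual local indicability through such an extension in the proof of \cite[Theorem 4.18]{PS24b}. There the quotient and the index depend on $N$, and the conclusion serves to justify an approximation. Lemma \ref{lem. homology} is a simple instance of excision for Dehn fillings \cite{PS24a} (see also \cite{Wan18}), which we prove directly. The new point is the use of one common quotient to obtain integrality for all fillings.

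\subsection*{Ingredients in the proof}
Apart from standard facts, we rely on the following results.
\begin{itemize}
\item The Cohen--Lyndon property of deep fillings (Theorem \ref{thm. cl}).
\item Wise's special quotient theorem (Theorem \ref{thm. wise}). For Theorem \ref{thm. intro} we also need Theorem \ref{thm. cubical} to pass from cubical to special groups.
\item The Atiyah Conjecture and L\"uck approximation for locally indicable groups, both proved in \cite{JL20} (Theorem \ref{thm. jl}).
\item Finite classifying spaces for relatively hyperbolic groups (Theorem \ref{thm. type F}).
\end{itemize}
The first two items and the approximation theorem are also inputs to \cite{PS24b}. The proofs of Theorems \ref{thm. intro} and \ref{thm. general} use no result of that paper.

\subsection*{Structure of the paper}
Section \ref{sec. prelim} collects background, and Section \ref{sec. approx} records an exact form of L\"uck approximation. The main argument is in Section \ref{sec. free products}. We deduce the theorem of Petrosyan and Sun in Section \ref{sec. sparse} and treat manifolds in Section \ref{sec. applications}.

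\section{Preliminaries}\label{sec. prelim}

All groups are countable.

\subsection{Von Neumann rank and $L^2$-Betti numbers}\label{sec. l2}
Let $\U(\Gamma)$ be the algebra of operators affiliated to the von Neumann algebra $\mathcal N(\Gamma)$ of a group $\Gamma$. It is the Ore localization of $\mathcal N(\Gamma)$ at the non-zero-divisors. Its modules have a dimension $\dim_\Gamma$, which is additive in short exact sequences, and
\[b^{(2)}_k(\Gamma)=\dim_\Gamma H_k(\Gamma;\U(\Gamma));\]
see \cite[Chapter 8]{Luc02}. Passing to a subgroup of finite index multiplies $b^{(2)}_k$ by the index \cite[Theorem 6.54(6)]{Luc02}.

The \emph{von Neumann rank} $\rk_\Gamma(D)$ of a $p\times q$ matrix $D$ over $\Z\Gamma$ is the dimension of the image of the map $\U(\Gamma)^p\to\U(\Gamma)^q$, $x\mapsto xD$. For a quotient $\Delta$ of $\Gamma$, we write $\rk_\Delta(D)$ for the rank of the image of $D$ over $\Z\Delta$.

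If $z\in\Gamma$ has infinite order, then $z-1$ is invertible in $\U(\Gamma)$. Indeed, $z$ fixes no non-zero vector of $\ell^2(\Gamma)$. So $z-1$ and its adjoint are injective, and $z-1$ is a non-zero-divisor in $\mathcal N(\Gamma)$.

\subsection{Relatively hyperbolic groups and Dehn filling}
Let $G$ be finitely generated and hyperbolic relative to $\{H_i\}_{i=1}^n$. Then each $H_i$ is finitely generated \cite[Proposition 2.29]{Osi06}. A finite-index subgroup $\Gamma\leqslant G$ is hyperbolic relative to finitely many subgroups of the form $\Gamma\cap gH_ig^{-1}$ \cite[Theorem 9.1]{Hru10}.

\begin{theorem}[Dahmani \cite{Dah03}; see also \cite{MP19}]\label{thm. type F}
A torsion-free group that is hyperbolic relative to finitely many finitely generated free abelian subgroups is of type $F$, that is, it has a finite classifying space.
\end{theorem}

\begin{theorem}[{Groves--Manning--Sisto \cite[Theorem 4.8]{GMS19}, Sun \cite[Theorem 5.1]{Sun20}}]\label{thm. cl}
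Let $G$ be hyperbolic relative to $\{H_i\}_{i=1}^n$. For all sufficiently deep $L_i\lhd H_i$, the subgroup $R=\nc{\bigcup_iL_i}_G$ has the \emph{Cohen--Lyndon property}: there are left transversals $T_i$ of $H_iR$ in $G$ such that
\begin{equation}\label{eq. cl}
R=\freeprod_{1\leqslant i\leqslant n,\ t\in T_i} tL_it^{-1}.
\end{equation}
\end{theorem}

Since $R$ is normal, $G=T_iH_iR=RT_iH_i$. Hence, for any $N\lhd H_i$,
\begin{equation}\label{eq. conjugates}
\text{each $G$-conjugate of $N$ is an $R$-conjugate of $tNt^{-1}$ for some $t\in T_i$.}
\end{equation}

\subsection{Virtually special groups}\label{sec. special}
A group is \emph{compact special} if it is the fundamental group of a compact special cube complex in the sense of \cite{HW08}. A group $G$ that is hyperbolic relative to virtually abelian subgroups $\{H_i\}_{i=1}^n$ is \emph{sparse special} if it acts freely and cosparsely on a CAT(0) cube complex $X$ with special quotient \cite[Chapter 7]{Wis21}. \emph{Cosparse} means that $X$ is covered by a $G$-cocompact subcomplex $X_0$ and the translates of locally finite CAT(0) subcomplexes $F_1,\dots,F_n$ such that:
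\begin{itemize}
\item the stabilizer of $F_i$ is $H_i$, which acts properly on $F_i$ with finitely many orbits of hyperplanes, and cocompactly on $F_i\cap X_0$;
\item distinct translates of the $F_i$ meet only inside $X_0$.
\end{itemize}
A finite-index subgroup of a sparse special group is again sparse special. Indeed, each orbit splits into finitely many orbits, so the same decomposition of $X$ works, and covers of special complexes are special.

\begin{theorem}[{Groves--Manning \cite[Theorem A]{GM22}, Reyes \cite{Rey23}}]\label{thm. cubical}
A compact cubical group that is hyperbolic relative to virtually abelian subgroups is virtually compact special.
\end{theorem}

\begin{theorem}[{Wise \cite[Theorem 15.6]{Wis21}}]\label{thm. wise}
Let $G$ be finitely generated, hyperbolic relative to virtually abelian subgroups $\{H_i\}_{i=1}^n$, and virtually compact special or virtually sparse special. There are finite-index subgroups $\dot H_i\leqslant H_i$ with the following property. If $N_i\lhd H_i$ is contained in $\dot H_i$ and $H_i/N_i$ is virtually cyclic (possibly finite) for each $i$, then $G/\nc{\bigcup_iN_i}_G$ is virtually compact special.
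\end{theorem}

Theorem \ref{thm. intro} needs only the case where $G$ is virtually compact special and the $H_i/N_i$ are finite. For this case see also \cite[Theorem 2]{Ein25}.

\subsection{Locally indicable groups}
A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. Such groups are torsion-free. Free groups and torsion-free nilpotent groups are examples. The following facts are well known.

\begin{lemma}\label{lem. li}
The following groups are locally indicable:
\begin{enumerate}[label=(\roman*)]
\item extensions with locally indicable kernel and quotient;
\item free products of torsion-free abelian groups;
\item subgroups of right-angled Artin groups.
\end{enumerate}
In particular, virtually compact special groups are virtually locally indicable.
\end{lemma}

\begin{proof}
(i) A finitely generated subgroup either lies in the kernel or has non-trivial image in the quotient.

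(ii) The map onto the direct sum of the factors has free kernel, by the Kurosh subgroup theorem. Now apply (i).

(iii) Right-angled Artin groups are residually torsion-free nilpotent \cite{DK92}, so every non-trivial subgroup has a non-trivial torsion-free nilpotent quotient.

The last assertion holds because compact special groups virtually embed in right-angled Artin groups \cite{HW08}.
\end{proof}

\section{An exact form of L\"uck's approximation}\label{sec. approx}

\begin{theorem}[{Jaikin-Zapirain--L\'opez-\'Alvarez \cite[Theorems 1.1 and 1.5]{JL20}}]\label{thm. jl}
Let $\Gamma$ be a finitely generated locally indicable group and $D$ a finite matrix over $\Z\Gamma$.
\begin{enumerate}[label=(\roman*)]
\item The rank $\rk_\Gamma(D)$ is an integer.
\item Let $M_1,M_2,\dots$ be normal subgroups of $\Gamma$ such that each non-trivial element of $\Gamma$ lies in only finitely many $M_j$. Then $\rk_{\Gamma/M_j}(D)\to\rk_\Gamma(D)$.
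\end{enumerate}
\end{theorem}

The hypothesis of (ii) says that $\Gamma/M_j$ converges to $\Gamma$ in the space of marked groups. We combine the two parts as follows; compare \cite[Section 3]{PS24b}.

\begin{corollary}\label{cor. exact}
Let $\Gamma$ be a locally indicable group of type $F$. There is a finite set $\E\subset\Gamma\smallsetminus\{1\}$ such that, if $M\lhd\Gamma$ is disjoint from $\E$ and $\Gamma/M$ is locally indicable, then
\[\dim_{\Gamma/M}H_k(\Gamma;\U(\Gamma/M))=b^{(2)}_k(\Gamma)\quad\text{for all }k.\]
\end{corollary}

\begin{proof}
Take a finite classifying space for $\Gamma$ with $c_k$ cells of dimension $k$. Let $D_k$ be the matrices over $\Z\Gamma$ of the boundary maps of its universal cover. For every quotient $\Delta$ of $\Gamma$, including $\Gamma$ itself, additivity gives
\[\dim_\Delta H_k(\Gamma;\U(\Delta))=c_k-\rk_\Delta(D_k)-\rk_\Delta(D_{k+1}).\]
Exhaust $\Gamma\smallsetminus\{1\}$ by finite sets $\E_1\subset\E_2\subset\cdots$. If none of them works, then for each $j$ there is a locally indicable quotient $\Gamma/M_j$ with $M_j\cap\E_j=\emptyset$ and $\rk_{\Gamma/M_j}(D_k)\neq\rk_\Gamma(D_k)$ for some $k$. These ranks differ by at least $1$, by Theorem \ref{thm. jl}(i). As there are only finitely many non-zero $D_k$, this contradicts Theorem \ref{thm. jl}(ii).
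\end{proof}

\section{Free product kernels and $L^2$-Betti numbers}\label{sec. free products}

Throughout this section, $\Gamma$ is a group with a normal subgroup $R$ such that
\begin{itemize}
\item $R=\freeprod_{\lambda\in\Lambda}A_\lambda$ is a free product of torsion-free abelian groups, and
\item $\Gamma/R$ is locally indicable.
\end{itemize}

\begin{definition}
A family of subgroups $\{B_\lambda\leqslant A_\lambda\}_{\lambda\in\Lambda}$ is \emph{admissible} if each $\ba_\lambda:=A_\lambda/B_\lambda$ is torsion-free and $M:=\nc{\bigcup_\lambda B_\lambda}_R$ is normal in $\Gamma$. We then write $\bgam:=\Gamma/M$ and $\br:=R/M$.
\end{definition}

The normal closure defining $M$ is taken in the free product $R$. Therefore
\begin{equation}\label{eq. extension}
\br=\freeprod_{\lambda\in\Lambda}\ba_\lambda\qquad\text{and}\qquad \bgam/\br=\Gamma/R.
\end{equation}

\begin{lemma}\label{lem. filling li}
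For every admissible family, $\bgam$ is locally indicable. In particular, so is $\Gamma$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem. li}(i) and (ii) to \eqref{eq. extension}. The family of trivial subgroups gives $\Gamma$.
\end{proof}

\begin{lemma}\label{lem. homology}
For every admissible family with all $\ba_\lambda$ non-trivial, the natural $\U(\bgam)$-linear map
\[H_\ast(\Gamma;\U(\bgam))\longrightarrow H_\ast(\bgam;\U(\bgam))\]
is an isomorphism.
\end{lemma}

\begin{proof}
Write $\U=\U(\bgam)$. Let $C$ be one of the groups $A_\lambda$ or $\ba_\lambda$. By \eqref{eq. extension}, the non-trivial torsion-free group $\ba_\lambda$ embeds in $\bgam$, so some $z\in C$ has image of infinite order in $\bgam$. As $\Z C$ is commutative, the action of $z-1$ on $H_\ast(C;\U)=\operatorname{Tor}^{\Z C}_\ast(\U,\Z)$ can be computed in either variable. It is invertible on $\U$, by Section \ref{sec. l2}, and zero on $\Z$. Hence
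\[H_\ast(A_\lambda;\U)=0=H_\ast(\ba_\lambda;\U).\]

View $R$ as the fundamental group of a star-shaped graph of groups, with the $A_\lambda$ at the leaves and trivial groups elsewhere. Its Mayer--Vietoris sequence \cite[VII.9]{Bro82} is
\[\cdots\to\bigoplus_{\lambda}H_q(1;\U)\to H_q(1;\U)\oplus\bigoplus_\lambda H_q(A_\lambda;\U)\to H_q(R;\U)\to\cdots.\]
It maps to the corresponding sequence for $\br$. By the five lemma, $H_\ast(R;\U)\to H_\ast(\br;\U)$ is an isomorphism.

Since $\bgam/\br=\Gamma/R$, the quotient map $\Gamma\to\bgam$ therefore induces an isomorphism
\[H_p(\Gamma/R;H_q(R;\U))\longrightarrow H_p(\bgam/\br;H_q(\br;\U))\]
between the second pages of the Lyndon--Hochschild--Serre spectral sequences \cite[VII.6]{Bro82}. So it induces an isomorphism between their abutments.
\end{proof}

\begin{theorem}\label{thm. key}
Suppose that $\Gamma$ is of type $F$. There is a finite set $\fS\subset\bigcup_\lambda (A_\lambda\smallsetminus\{1\})$ such that
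\[b^{(2)}_\ast(\bgam)=b^{(2)}_\ast(\Gamma)\]
for every admissible family with $B_\lambda\neq A_\lambda$ and $B_\lambda\cap\fS=\emptyset$ for all $\lambda$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem. filling li}, the group $\Gamma$ is locally indicable. Let $\E$ be the finite set given by Corollary \ref{cor. exact}. Write each element of $\E\cap R$ in normal form in $\freeprod_\lambda A_\lambda$, and let $\fS$ be the set of syllables that occur.

Consider a family as in the statement. No syllable in $\fS$ is killed, so these normal forms map to non-empty normal forms in $\br=\freeprod_\lambda\ba_\lambda$. As $M\leqslant R$, it follows that $M\cap\E=\emptyset$. Moreover, $\bgam$ is locally indicable by Lemma \ref{lem. filling li}. Lemma \ref{lem. homology} and Corollary \ref{cor. exact} now give, for all $k$,
\[b^{(2)}_k(\bgam)=\dim_{\bgam}H_k(\Gamma;\U(\bgam))=b^{(2)}_k(\Gamma).\qedhere\]
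\end{proof}

\section{Virtually sparse special groups}\label{sec. sparse}

Let $G$, $H_i$ and $\dot H_i$ be as in Theorem \ref{thm. wise}. Each $H_i$ is finitely generated and virtually abelian, hence residually finite. So we can fix free abelian normal subgroups $P_i\lhd H_i$ of finite index that lie in $\dot H_i$ and avoid the finite sets excluded by Theorem \ref{thm. cl}. The next lemma places us in the setting of Section \ref{sec. free products}.

\begin{lemma}\label{lem. structure}
Let $L_i\lhd H_i$ be finite-index normal subgroups with $L_i\leqslant P_i$, and let $R=\nc{\bigcup_iL_i}_G$. Then $R$ has the Cohen--Lyndon property, and it lies in a finite-index normal subgroup $\Gamma\lhd G$ such that
\begin{enumerate}[label=(\roman*)]
\item $\Gamma/R$ is locally indicable;
\item $\Gamma\cap H_i=L_i$ for all $i$;
\item $\Gamma$ is of type $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
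Theorems \ref{thm. cl} and \ref{thm. wise} both apply to the $L_i$. The first gives \eqref{eq. cl}. The second shows that $G/R$ is virtually compact special. By Lemma \ref{lem. li}, it has a locally indicable normal subgroup of finite index. The preimage $\Gamma$ of this subgroup satisfies (i), and is torsion-free by Lemma \ref{lem. filling li}.

The image of $\Gamma\cap H_i$ in the torsion-free group $\Gamma/R$ is finite, so $L_i\leqslant\Gamma\cap H_i\leqslant R$. If $L_i$ is trivial, then $\Gamma\cap H_i$ is finite and hence trivial. Otherwise $L_i$ is conjugate in $R$ to a non-trivial free factor, by \eqref{eq. conjugates}, and so is its own normalizer in $R$. As $\Gamma\cap H_i$ normalizes $L_i$, this proves (ii).

By (ii), the group $\Gamma$ is hyperbolic relative to finitely many conjugates of the $L_i$. So (iii) follows from Theorem \ref{thm. type F}.
\end{proof}

\begin{theorem}\label{thm. general}
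Let $G$ be finitely generated, hyperbolic relative to virtually abelian subgroups $\{H_i\}_{i=1}^n$, and virtually compact special or virtually sparse special. Then $G$ has a finite-index normal subgroup $G_0$ such that the groups $K_i:=G_0\cap H_i$ are free abelian and have the following property.

Given finite-index normal subgroups $L_i\lhd H_i$ with $L_i\leqslant K_i$, there are finite sets $\F_i\subset L_i\smallsetminus\{1\}$ such that, whenever $N_i\lhd H_i$ satisfy
\begin{itemize}
\item $N_i\leqslant L_i$,
\item $N_i\cap\F_i=\emptyset$, and
\item $L_i/N_i$ is torsion-free
\end{itemize}
for all $i$, the filling $\bg=G/\nc{\bigcup_iN_i}_G$ satisfies
\[b^{(2)}_\ast(\bg)=b^{(2)}_\ast(G).\]
If in addition $L_i/N_i\cong\Z$ for all $i$, then $\bg$ is virtually compact special. If $G$ is virtually sparse special, then $G_0$ can be chosen to be sparse special.
\end{theorem}

\begin{proof}
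Lemma \ref{lem. structure}, applied to the $P_i$ themselves, gives a finite-index subgroup of $G$ that meets each $H_i$ in $P_i$. Let $G_0$ be any finite-index normal subgroup of $G$ contained in it. Then $K_i\leqslant P_i$. If $G$ is virtually sparse special, we take $G_0$ inside a sparse special subgroup of finite index, so that $G_0$ is sparse special by Section \ref{sec. special}.

Now let the $L_i\leqslant K_i$ be given, and let $R$ and $\Gamma$ be as in Lemma \ref{lem. structure}. Omitting the trivial factors of \eqref{eq. cl}, we have $R=\freeprod_{\lambda\in\Lambda}A_\lambda$, where
\[\Lambda=\{(i,t)\mid L_i\neq\{1\},\ t\in T_i\}\qquad\text{and}\qquad A_{(i,t)}=tL_it^{-1}.\]
Let $\fS$ be the finite set given by Theorem \ref{thm. key}. If $L_i$ is trivial, put $\F_i=\emptyset$. Otherwise choose $x_i\in L_i\smallsetminus\{1\}$ and put
\[\F_i=\{x_i\}\cup\{t^{-1}st\mid t\in T_i,\ s\in\fS\cap A_{(i,t)}\}.\]
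This set is finite, because each $s\in\fS$ lies in only one factor $A_\lambda$.

Let the $N_i$ be as in the statement, and put $B_{(i,t)}=tN_it^{-1}$. Each $A_\lambda/B_\lambda$ is torsion-free, and \eqref{eq. conjugates} shows that
\[M=\nc{\textstyle\bigcup_\lambda B_\lambda}_R=\nc{\textstyle\bigcup_iN_i}_G.\]
So the family $\{B_\lambda\}$ is admissible and $\bg=G/M$. The choice of $\F_i$ ensures that $B_\lambda\neq A_\lambda$ and $B_\lambda\cap\fS=\emptyset$. As $\Gamma/M$ has index $[G:\Gamma]$ in $\bg$, Theorem \ref{thm. key} gives
\[b^{(2)}_\ast(\bg)=\frac{b^{(2)}_\ast(\Gamma/M)}{[G:\Gamma]}=\frac{b^{(2)}_\ast(\Gamma)}{[G:\Gamma]}=b^{(2)}_\ast(G).\]

Finally, $N_i\leqslant\dot H_i$. So if every $L_i/N_i$ is infinite cyclic, then $\bg$ is virtually compact special by Theorem \ref{thm. wise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm. intro}]
The group $G$ is finitely generated. It is virtually compact special by Theorem \ref{thm. cubical}, applied to a compact cubical subgroup of finite index. Apply Theorem \ref{thm. general} with $n=1$ and $K=L_1=K_1$.
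\end{proof}

\section{Applications}\label{sec. applications}

Theorem \ref{thm. key} requires $M$ to be normal only in $\Gamma$. It therefore also applies to fillings of $\Gamma$ that do not come from fillings of $G$. Below, we identify a cusped manifold with its compact core. We call a filling of it sufficiently deep if the cyclic subgroups killed in the cusp groups are sufficiently deep.

\begin{corollary}\label{cor. manifolds}
Let $Y$ be a cusped finite-volume hyperbolic manifold of dimension at least three with $\pi_1(Y)$ virtually sparse special. Then $Y$ has a finite cover $W$ with torus cusps such that $\pi_1(\overline W)$ is locally indicable for every Dehn filling $\overline W$ of $W$, and
\[b^{(2)}_\ast(\pi_1(\overline W))=[\pi_1(Y):\pi_1(W)]\cdot b^{(2)}_\ast(\pi_1(Y))\]
for every sufficiently deep one.
\end{corollary}

By work of Bergeron--Wise \cite{BW12}, the hypothesis holds when $Y$ is arithmetic; see \cite[Theorem 7.4]{PS24b}.

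\begin{proof}
The group $G=\pi_1(Y)$ is hyperbolic relative to its cusp groups $H_i$. Apply Lemma \ref{lem. structure} with $L_i=P_i$, write \eqref{eq. cl} as $R=\freeprod_\lambda A_\lambda$, and let $W$ be the cover with fundamental group $\Gamma$. The maximal parabolic subgroups of $\Gamma$ are the $G$-conjugates of the $P_i$. They are free abelian, so $W$ has torus cusps. Each is its own normalizer in $\Gamma$, and each is an $R$-conjugate of some $A_\lambda$ by \eqref{eq. conjugates}.

A filling $\overline W$ thus assigns to every maximal parabolic subgroup $C$ an infinite cyclic direct summand $N(C)$, compatibly with conjugation in $\Gamma$. We have $\pi_1(\overline W)=\Gamma/M$, where $M$ is generated by all the $N(C)$. Put $B_\lambda=N(A_\lambda)$. Then $M=\nc{\bigcup_\lambda B_\lambda}_R$, so the family $\{B_\lambda\}$ is admissible, and $\Gamma/M$ is locally indicable by Lemma \ref{lem. filling li}.

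Each $A_\lambda$ has rank at least two, so $B_\lambda\neq A_\lambda$. Conjugating the finitely many elements of $\fS$ into the cusp groups of $W$, we see that a sufficiently deep filling has $B_\lambda\cap\fS=\emptyset$ for all $\lambda$. Theorem \ref{thm. key} then gives $b^{(2)}_\ast(\Gamma/M)=b^{(2)}_\ast(\Gamma)=[G:\Gamma]\cdot b^{(2)}_\ast(G)$.
\end{proof}

\end{document}
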